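\documentclass[12pt,reqno]{amsart}
\usepackage{mathtools,amssymb,enumerate,cite}
\usepackage[hmarginratio={1:1},scale=0.8]{geometry}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb R^n}
\newcommand{\sn}{{S^{n-1}}}
\newcommand{\s}{{S^{1}}}
\newcommand{\hn}{\mathcal H^{n-1}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\title{On the Gaussian-Minkowski problem with constant data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Chen, Hu, Liu and Zhao proved that centered disks are the only planar convex bodies whose Gaussian surface area measure has constant density. We give a proof of a few lines, which compares the body with its mirror image. It uses only the definition of the support function and the formula for the area of a graph. It needs no regularity, and it is the same in every dimension. We also obtain their existence theorem for small solutions, under weaker hypotheses, from Schauder's fixed point theorem.
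\end{abstract}

\maketitle

\section{Introduction}

A Minkowski-type problem asks whether a convex body can be recovered from a measure on the sphere that records the first variation of some geometric quantity. For volume, this measure is the surface area measure and the question is the classical Minkowski problem; see Schneider \cite{Sch}. Huang-Xi-Zhao \cite{HXZ} replaced volume by the Gaussian probability measure $\gamma_n$, whose density is
\[
	\varphi(x)=(2\pi)^{-\frac n2}e^{-\frac{|x|^2}{2}}.
\]
The measure that arises is the \emph{Gaussian surface area measure}
\begin{equation}\label{eq def}
	S_{\gamma_n,K}(\eta)=\int_{\nu_K^{-1}(\eta)}\varphi(x)\,d\hn(x),\qquad \eta\subset\sn \text{ Borel}.
\end{equation}
Here $K$ is a convex body, that is, a compact convex set with interior points, and $\nu_K$ is its outer unit normal.

\textbf{The Gaussian Minkowski problem.} Which measures on $\sn$ are of the form $S_{\gamma_n,K}$, and how many bodies $K$ give the same measure?

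For a measure $f\,dv$, where $dv$ is spherical Lebesgue measure, the problem is the weak form of the equation
\begin{equation}\label{eq pde}
	(2\pi)^{-\frac n2}e^{-\frac{|\nabla h|^2+h^2}{2}}\det(\nabla^2h+hI)=f
\end{equation}
for the support function $h=h_K$. Solutions need not be unique even when $f$ is constant, since a small ball and a large ball can have the same measure. The main theorem of Chen-Hu-Liu-Zhao \cite[Theorem 1.1]{CHLZ} says that, among planar bodies containing the origin, constant data admit no solutions besides centered disks. They conjectured the same for $n\geq3$.

Several proofs are available. The one in \cite{CHLZ} follows a method of Andrews \cite{And}. It shows that $h$ is smooth, writes the half-period of a nonconstant solution as a singular integral with parameters, and bounds that integral by means of two monotonicity lemmas and an asymptotic computation. Once smoothness is known, the planar theorem also follows from an earlier result of Musina \cite{Mus}: an embedded closed curve whose curvature is a positive nonincreasing function of $|x|$ is a circle. In higher dimensions, Ivaki-Milman \cite{IM} used the local Brunn-Minkowski inequality to treat smooth, strictly convex bodies with centroid at the origin.

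Ivaki \cite{Iva} removed the assumption on the centroid and so confirmed the conjecture. His is the shortest earlier proof that we know. For a smooth body with Gauss curvature $\mathcal K>0$, he deduces $\int_{\sn}\mathcal K^{-1}\Delta h\,dv\geq0$ from the Heintze-Karcher inequality; in the plane, this is Wirtinger's inequality for $h'$. He then integrates by parts and differentiates \eqref{eq pde}.

All these arguments work with derivatives of $h$ of order two or more, so a statement about arbitrary convex bodies requires a regularity step first. The proof given here works directly with \eqref{eq def}. It has no regularity step, does not use the differential equation, and appeals to no geometric or spectral inequality.

\begin{theorem}\label{thm main}
	Let $n\geq2$ and $C>0$. Every convex body $K$ in $\rn$ with
	\begin{equation}\label{eq const}
		dS_{\gamma_n,K}=C\,dv
	\end{equation}
	is a ball centered at the origin. With $C_n=(2\pi)^{-\frac n2}\left(\frac{n-1}{e}\right)^{\frac{n-1}{2}}$, equation \eqref{eq const} has
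	\begin{enumerate}
		\item two solutions when $0<C<C_n$;
		\item one solution when $C=C_n$;
		\item no solution when $C>C_n$.
	\end{enumerate}
\end{theorem}

Since $C_2=e^{-\frac12}/(2\pi)$, the case $n=2$ is \cite[Theorem 1.1]{CHLZ}, without the assumption that $K$ contains the origin. We derive Theorem \ref{thm main} from the following symmetry statement, which applies to polytopes as well as to smooth bodies.

\begin{theorem}\label{thm sym}
	Let $K$ be a convex body in $\rn$ and let $R$ be the reflection in a hyperplane through the origin. If $S_{\gamma_n,K}$ is invariant under $R$, then $RK=K$.
\end{theorem}

The reason is that $RK$ is obtained from $K$ by sliding each chord perpendicular to the mirror along its own line. The leading end of a sliding chord is the end nearer to the origin, where $\varphi$ is larger. Hence $h_{RK}$ has a larger integral than $h_K$ against $S_{\gamma_n,K}$, unless no chord moves.

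This motion of chords is classical. It is the shadow system, in the sense of Rogers-Shephard \cite{RS} and Shephard \cite{She}, that underlies Steiner symmetrization. Using such a motion to prove symmetry of solutions is also an existing idea. See Brock \cite{Bro} for elliptic equations, and \cite[Section 16.4]{ACGL} for affine spheres. The closest precedents are the work of Saroglou \cite{Sar} on the equation $\det(\nabla^2h+hI)=G(h)$, and the recent work of Ghomi \cite{Gho} on mean curvatures and symmetry, which uses the convexity of quermassintegrals along the motion. We need no result from these works. In the Gaussian problem there is no need to form the intermediate bodies or to differentiate a functional along them, because the pointwise inequality \eqref{eq pointwise} suffices.

In \cite{CHLZ}, the uniqueness theorem is combined with \emph{a priori} estimates and degree theory to produce solutions of Gaussian measure less than $\frac12$. That application also has a direct proof.

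\begin{theorem}[Small solutions]\label{thm exist}
	Let $f\in L^1(\s)$ be even and nonnegative, with $0<\|f\|_{L^1}<\frac12$. Then $dS_{\gamma_2,K}=f\,dv$ for some origin-symmetric convex body $K$ contained in the open unit disk. In particular, $\gamma_2(K)<\frac12$. If moreover $f$ is positive and of class $C^{2,\alpha}$, where $0<\alpha<1$, then $h_K$ and $\partial K$ are of class $C^{4,\alpha}$.
\end{theorem}

As $\frac1{\sqrt{2\pi}}<\frac12$, this contains \cite[Theorem 1.2]{CHLZ}. Theorems \ref{thm main} and \ref{thm sym} are proved in Section \ref{sec integral}. Theorem \ref{thm exist} is independent of them and is proved in Section \ref{sec exist}.

\section{Preliminaries}

We fix notation and recall two integration formulas. Standard facts about convex bodies can be found in \cite{Sch}.

The support function of a convex body $K$ is $h_K(v)=\max_{x\in K}x\cdot v$. At $\hn$-almost every $x\in\partial K$ the outer unit normal $\nu_K(x)$ is unique, and then $h_K(\nu_K(x))=x\cdot\nu_K(x)$. Definition \eqref{eq def} makes sense wherever the origin lies. It says that
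\begin{equation}\label{eq push}
	\int_{\sn}g\,dS_{\gamma_n,K}=\int_{\partial K}g(\nu_K(x))\,\varphi(x)\,d\hn(x)
\end{equation}
for every continuous function $g$ on $\sn$.

Given $u\in\sn$, let $P$ be the orthogonal projection of $K$ onto $u^\perp$, and write
\begin{equation}\label{eq chords}
	K=\{y+tu:\ y\in P,\ a(y)\leq t\leq b(y)\}.
\end{equation}
The functions $a$ and $-b$ are bounded, convex and lower semicontinuous. On the relative interior $D$ of $P$, they are locally Lipschitz and $a<b$. For every bounded Borel function $F$ on $\partial K$,
\begin{equation}\label{eq graph}
	\int_{\partial K}F\,(u\cdot\nu_K)\,d\hn=\int_D\big[F(y+b(y)u)-F(y+a(y)u)\big]\,dy.
\end{equation}
Indeed, on the graph of $b$ over $D$ we have $d\hn=\sqrt{1+|\nabla b|^2}\,dy$ and $u\cdot\nu_K=1/\sqrt{1+|\nabla b|^2}$. The same holds on the graph of $a$, with $u\cdot\nu_K$ negative. Every other point of $\partial K$ lies in a supporting hyperplane parallel to $u$, so $u\cdot\nu_K=0$ there whenever the normal is unique.

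Classical solutions of \eqref{eq pde} are included in this setting. If $f>0$ and $h\in C^2(\sn)$ is a nonnegative solution, then $\nabla^2h+hI$ is nonsingular everywhere and positive semidefinite at a minimum point of $h$. It is therefore positive definite everywhere. Thus $h=h_K$ for a convex body $K$, and the substitution $x=\nabla h(v)+h(v)v$ in \eqref{eq def} gives $dS_{\gamma_n,K}=f\,dv$.

Finally, we count the balls that solve \eqref{eq const}.

\begin{prop}\label{prop balls}
	The number of centered balls satisfying \eqref{eq const} is two if $0<C<C_n$, one if $C=C_n$, and zero if $C>C_n$.
\end{prop}
\begin{proof}
	The centered ball of radius $r$ satisfies \eqref{eq const} with $C=(2\pi)^{-\frac n2}r^{n-1}e^{-\frac{r^2}2}$. This expression increases strictly from $0$ to $C_n$ on $[0,\sqrt{n-1}]$ and then decreases strictly to $0$.
\end{proof}

\section{An integral associated with a reflection}\label{sec integral}

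The following lemma is the whole argument.

\begin{lemma}\label{lemma key}
	Let $K$ be a convex body in $\rn$, let $u\in\sn$, and let $R$ be the reflection in $u^\perp$. If $RK\neq K$, then
	\[
		\int_{\sn}(h_{RK}-h_K)\,dS_{\gamma_n,K}>0.
	\]
\end{lemma}
\begin{proof}
	Write $K$ as in \eqref{eq chords}, and for $x=y+tu\in K$ put $m(x)=a(y)+b(y)$. Subtracting $a+b$ carries the interval $[a,b]$ onto $[-b,-a]$, so $x-m(x)u\in RK$. Hence, for almost every $x\in\partial K$, with $\nu=\nu_K(x)$,
	\begin{equation}\label{eq pointwise}
		h_{RK}(\nu)\geq(x-m(x)u)\cdot\nu=h_K(\nu)-m(x)\,u\cdot\nu.
	\end{equation}
	Multiply by $\varphi(x)$ and integrate over $\partial K$. By \eqref{eq push}, and \eqref{eq graph} with $F=m\varphi$,
	\[
		\int_{\sn}(h_{RK}-h_K)\,dS_{\gamma_n,K}\geq\int_D(a+b)\big[\varphi(y+au)-\varphi(y+bu)\big]\,dy.
	\]
	Since $|y+bu|^2-|y+au|^2=(b-a)(a+b)$ and $b>a$, the bracket has the same sign as $a+b$. The last integrand is therefore continuous and nonnegative, and it is positive wherever $a+b\neq0$. There is such a point in $D$, since otherwise the interior of $K$, and hence $K$, would be invariant under $R$.
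\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sym}]
	We have $h_{RK}=h_K\circ R$. If $S_{\gamma_n,K}$ is invariant under $R$, the integral in Lemma \ref{lemma key} is therefore zero, and so $RK=K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
	By Theorem \ref{thm sym}, $K$ is symmetric in every hyperplane through the origin. Let $x$ be a point of $K$ of largest norm. Any other point $x'$ with $|x'|=|x|$ is the mirror image of $x$ in $(x-x')^\perp$, so it belongs to $K$. By convexity, $K$ is the centered ball of radius $|x|$. Proposition \ref{prop balls} gives the number of solutions.
\end{proof}

\begin{remark}
	The proof of Lemma \ref{lemma key} is valid whenever $\varphi$ is a positive, continuous, strictly decreasing function of $|x|$. The lemma also covers the $L_p$ problem with $p\geq1$, which was treated for smooth bodies in \cite{Iva}. If $h_K>0$ and $dS_{\gamma_n,K}=Ch_K^{p-1}dv$, then the integral in the lemma equals
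	\[
		-\frac C2\int_{\sn}(h_{RK}-h_K)\big(h_{RK}^{p-1}-h_K^{p-1}\big)\,dv\leq0
	\]
	for every $R$. So $K$ is again a centered ball.
\end{remark}

\section{Existence of small symmetric solutions in the plane}\label{sec exist}

In this section we prove Theorem \ref{thm exist}. We identify $\mathbb R^2$ with $\mathbb C$, and even functions on $\s$ with $\pi$-periodic functions of the angle $\theta$. The unknown will be the boundary curve, parametrized by its normal angle. Let $X$ be the real Banach space of continuous maps $z:\mathbb R\to\mathbb C$ with $z(\theta+\pi)=-z(\theta)$, normed by $\|z\|=\max|z|$.

We use two standard facts about support functions \cite{Sch}. A continuous function $h$ on $\s$ with $h''+h\geq0$ in the sense of distributions is the support function of a compact convex set $K$, whose surface area measure is $S_K=h''+h$. If $h\in C^1$, then $(h+ih')e^{i\theta}$ is the only point of $K$ with outer normal $e^{i\theta}$.

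One estimate is needed. It plays the role that the Gaussian isoperimetric inequality plays in \cite{HXZ,CHLZ}.

\begin{lemma}\label{lemma length}
	If $z\in X$ is locally absolutely continuous and $\|z\|=1$, then
	\[
		\int_0^{2\pi}e^{-\frac{|z|^2}2}|z'|\,d\theta\geq\pi.
	\]
\end{lemma}
\begin{proof}
	In stereographic coordinates the unit sphere has length element $2|dz|/(1+|z|^2)$, and the points $\pm w$ are antipodal when $|w|=1$. The closed curve $z$ passes through such a pair, so its spherical length is at least $2\pi$. Also $e^{s/2}\leq1+s$ on $[0,1]$, by convexity and $\sqrt e<2$. Hence
	\[
		\int_0^{2\pi}e^{-\frac{|z|^2}2}|z'|\,d\theta\geq\int_0^{2\pi}\frac{|z'|}{1+|z|^2}\,d\theta\geq\pi.\qedhere
	\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm exist}]
	For $z$ in the closed unit ball $B$ of $X$, define
	\[
		(Tz)(\theta)=\pi\int_{\theta-\pi}^{\theta}f(s)\,e^{\frac{|z(s)|^2}2}\,ie^{is}\,ds.
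	\]
	The integrand changes sign when $s$ increases by $\pi$. Thus $Tz\in X$ is locally absolutely continuous, and
	\begin{equation}\label{eq T}
		(Tz)'=2\pi f\,e^{\frac{|z|^2}2}\,ie^{i\theta}\quad\text{almost everywhere.}
	\end{equation}
	The map $T$ is continuous and bounded on $B$, and $|(Tz)'|\leq2\pi\sqrt e\,f$. By the Arzel\`a-Ascoli theorem, $T(B)$ is relatively compact.

	Schauder's theorem \cite[Corollary 11.2]{GT} states that a continuous map of a nonempty closed convex subset of a Banach space into itself has a fixed point if its image is relatively compact. As in Schaefer's argument \cite{Scha}, we apply it to the map
	\[
		z\longmapsto\frac{Tz}{\max\{1,\|Tz\|\}}
	\]
	of $B$ into itself. Let $z$ be a fixed point. If $\|Tz\|\geq1$, then $\|z\|=1$ and $|z'|\leq|(Tz)'|$. Lemma \ref{lemma length} and \eqref{eq T} then give $\pi\leq2\pi\|f\|_{L^1}$, contrary to the hypothesis. Hence $z=Tz$ and $\|z\|<1$.

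	Write $z=(h+ik)e^{i\theta}$, where $h$ and $k$ are real, $\pi$-periodic and locally absolutely continuous. Then $z'=\big(h'-k+i(k'+h)\big)e^{i\theta}$. Comparing with \eqref{eq T}, we find that $h'=k$, so that $h\in C^1$, and that
	\begin{equation}\label{eq ode}
		h''+h=2\pi f\,e^{\frac{h'^2+h^2}2}\geq0\quad\text{almost everywhere.}
	\end{equation}
	Thus $h$ is the support function of an origin-symmetric compact convex set $K$. The measure $S_K$ is nonzero and has no atoms, so $K$ is neither a point nor a segment. Its boundary point with normal $e^{i\theta}$ is $z(\theta)$, and therefore
	\[
		dS_{\gamma_2,K}=\varphi(z)\,dS_K=f\,d\theta.
	\]
	Since $h\leq\|z\|<1$, the body $K$ lies in the open unit disk, whose Gaussian measure is $1-e^{-\frac12}<\frac12$.

	Now let $f\in C^{2,\alpha}$ be positive. Repeated use of \eqref{eq ode} shows that $h$ is of class $C^2$, $C^3$, $C^4$, and finally $C^{4,\alpha}$. Arc length $\ell$ on $\partial K$ satisfies $d\ell/d\theta=h''+h>0$. Hence $\theta$ and the unit tangent $ie^{i\theta}$ are $C^{3,\alpha}$ functions of $\ell$, and $\partial K$ is of class $C^{4,\alpha}$.
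\end{proof}

We close by noting that the multiplicity result \cite[Theorem 1.3]{CHLZ} follows in the same way as there. By \cite[Theorem 1.4]{HXZ}, an even measure of total mass less than $\frac1{\sqrt{2\pi}}$ that is not concentrated in a proper subspace is the Gaussian surface area measure of an origin-symmetric body of Gaussian measure greater than $\frac12$. Together with Theorem \ref{thm exist}, this gives two distinct origin-symmetric solutions for every even $f\geq0$ on $\s$ with $0<\|f\|_{L^1}<\frac1{\sqrt{2\pi}}$.

\end{document}
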